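# Compressibility-Aware Quantum Pattern Matching with Wildcards

Claude

*Autonomous unpublished manuscript*

## Abstract

A pattern of length $m$ can be found in a text of length $n$ in $\tilde O(\sqrt n)$ quantum time. In 2000, Ramesh and Vinay asked whether this remains true when the strings may contain wildcards. We show that it does not, and that a sublinear number of queries nevertheless always suffices.

We first give an algorithm that makes $\tilde O(\sqrt n\,m^{1/4})$ queries when the positions of the wildcards are known but the other symbols are not. We then remove this assumption and obtain $\tilde O(\sqrt n\,m^{1/3})\le\tilde O(n^{5/6})$ queries for arbitrary inputs. Earlier sublinear bounds required the wildcards to be few. Like the quantum LZ77 factorization of Gibney and Thankachan, both algorithms parse selected parts of the input into a small number of predictable phrases.

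Finally, we prove that $\Omega(\sqrt n\,m^{1/4-\varepsilon})$ queries are necessary for every $\varepsilon>0$, even for a fixed pattern and a binary text without wildcards. Hence the exponent of our first algorithm is optimal.

## 1 Introduction

A wildcard, or don't care, is a symbol that matches every other symbol. Classically, wildcards make pattern matching only slightly harder, since convolution solves the problem in near-linear time [13, 10]. The quantum picture is much less clear. Ramesh and Vinay [25] found an $\tilde O(\sqrt n)$ time algorithm for strings without wildcards and closed their paper by asking whether the same bound holds with them. Seddighin and Seddighin [27] recently obtained $\tilde O(\sqrt{nk})$ time for inputs with $k\ge\sqrt n$ wildcards. When $m$ and $k$ are both $\Theta(n)$, the best bounds we are aware of are the trivial ones: $\Omega(\sqrt n)$ and $O(n)$ queries.

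Our algorithms share a search step with the work of Gibney and Thankachan [15], also presented in [14]. They learn a string with $z$ LZ77 factors in $\tilde O(\sqrt{zn})$ time. Earlier symbols predict the next factor, Grover search finds where the prediction ends, and a factor of length $\ell$ costs only $\tilde O(\sqrt\ell)$.

Our inputs need not be compressible. However, if many shifts of the pattern are still plausible, then the positions involved in many of these shifts predict one another. We learn those positions at the compressed price. The remaining positions take part in so few comparisons that nested Grover search can handle them. This leads to the following results.

- **Known wildcard positions.** An occurrence can be found with $\tilde O(\sqrt n\,m^{1/4})$ queries (Theorem 1).

- **Arbitrary inputs.** An occurrence can be found with $\tilde O(\sqrt n\,m^{1/3})$ queries, whatever the number and placement of the wildcards in either string (Theorem 2).

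- **Compressible wildcard positions.** If the unknown positions form a binary string with $z$ LZ77 factors, then $\tilde O(\sqrt{zn}+\sqrt n\,m^{1/4})$ queries suffice (Corollary 1). The query bound of [27] is a special case, since $z=O(k)$.

- **Lower bound.** For $n\ge 2m$ and every $\varepsilon>0$, the problem requires $\Omega(\sqrt n\,m^{1/4-\varepsilon})$ queries (Theorem 3). Queries bound time from below, so the question of Ramesh and Vinay has a negative answer.

For $n=2m$, the query complexity is therefore $n^{3/4\pm o(1)}$ when the wildcard positions are known. Two limitations should be noted. For arbitrary unknown positions, we only place the exponent between $3/4$ and $5/6$. Also, our upper bounds count queries: the computation between queries takes polynomial time, and we do not claim sublinear running time.

### 1.1 Related Work

Bathie, Charalampopoulos, and Starikovskaya [1] give quantum algorithms parameterized by the number of wildcards and of wildcard groups. An early preprint [24] states an $O(\sqrt n+m)$ bound that allows wildcards. By Theorem 3, such a bound cannot hold when a query returns a single symbol.

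If the entire pattern is known and the text is binary, the problem is a DNF formula. Childs, Kimmel, and Kothari [9] evaluate any formula with $N$ inputs and $G$ gates in $O(\sqrt N\,G^{1/4})$ queries, which gives Theorem 1 in that special case. Their lower bound for linear-size formulas of depth two is $\Omega(N^{0.555})$. Our hard instance is such a formula and raises this exponent to $3/4-\varepsilon$.

Prediction by majority goes back to Littlestone [23], and paying only for wrong predictions is central to the quantum algorithms of Kothari [21] and Lin and Lin [22]. Theorem 2 also uses the container method of Kleitman and Winston [20]. The closest quantum algorithm we know is that of Gilani, Le Gall, and Zhou [16] for Boolean matrix product verification, which combines sampling with random pivots.

Our lower bound uses the recording technique of Zhandry [28], in the form developed by Hamoudi and Magniez [17]. Slowly varying weights on Fourier sets, one for each certificate, appear in the adversary constructions of Belovs and Špalek [3] and Belovs and Rosmanis [2]. Our contributions there are the choice of weights and a compression argument that controls the recorded sets.

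### 1.2 Roadmap

Section 2 fixes the model and restates the problem in terms of graphs. Section 3 contains the two algorithms, and Section 4 gives further uses of them. The lower bound is proved in Section 5. Section 6 lists what remains open.

## 2 Preliminaries

### 2.1 Matching with Wildcards

The pattern $P[0..m-1]$ and the text $T[0..n-1]$ are strings over $\Sigma\cup\{?\}$, where $\Sigma$ is a set of integers of size polynomial in $n$. A shift $s\in[0,n-m]$ is an *occurrence* if, for every $i$, the symbols $P[i]$ and $T[s+i]$ are equal or one of them is $?$. The task is to output an occurrence or report that none exists. The *mask* of a string is the binary string that marks its wildcards. The notation $\tilde O$ hides factors polylogarithmic in $n$.

### 2.2 Quantum Queries

A query returns one symbol of $P$ or $T$ and may be made in superposition. An algorithm must succeed with probability at least $2/3$. We write $Q(f)$ for the resulting query complexity of a function $f$.

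Given a list of $\ell$ items, some of them marked, each of the following takes $\tilde O(\sqrt\ell)$ queries with inverse polynomial error:

- finding a uniformly random marked item or reporting that there is none [4];
- finding the first marked item [11];
- estimating the number of marked items to within $10\%$ [5].

Searching among $\ell$ bounded-error subroutines takes $O(\sqrt\ell)$ calls [19]. Conversely, the OR of $\ell$ copies of a Boolean function $f$ on disjoint inputs requires $\Omega(\sqrt\ell\,Q(f))$ queries [18, 26].

### 2.3 Windows and Shift Graphs

Cover the text by $O(n/m)$ windows of length less than $2m$, each responsible for at most $m$ shifts. By searching over the windows, an algorithm that makes $q$ queries on one window gives an algorithm that makes $O(q\sqrt{n/m})$ queries on the whole text.

We describe a window by a *shift graph* of size $N$. It has at most $N$ vertices and at most $N$ shifts. Every vertex has a value that can be obtained with $O(1)$ queries. Every shift $s$ has a known matching $E_s$, and these matchings are edge-disjoint. The values of its endpoints determine whether an edge is *bad*, and $s$ is an occurrence exactly when $E_s$ has no bad edge. For a set $U$ of shifts, $\Gamma(U)$ denotes the graph with edge set $\bigcup_{s\in U}E_s$. We need two kinds of shift graph.

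**Equality graphs.** Suppose the masks are known. The vertices are the non-wildcard positions, and their values are their symbols. The matching $E_s$ joins pattern position $i$ to text position $s+i$ whenever both are vertices. An edge is bad if its endpoints have different values. Here $N=3m$.

**Conflict graphs.** Suppose the masks are unknown. For every position $i$ of either string, every bit index $b$, and every $c\in\{0,1\}$, create a vertex $(i,b,c)$. Its value is $1$ if the symbol at that position is not a wildcard and its $b$th bit is $c$, and $0$ otherwise. The matching $E_s$ joins the pattern vertex $(i,b,c)$ to the text vertex $(s+i,b,1-c)$. An edge is bad if both endpoints have value $1$. Here $N=O(m\log n)$.

## 3 Quantum Algorithms for Wildcard Matching

Both algorithms rest on two subroutines. The first is the phrase-by-phrase search of [15], with the earlier occurrence of a factor replaced by an arbitrary prediction.

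**Lemma 1.** *Suppose each of $\ell$ vertices has a predicted value, and an unknown number $z$ of the predictions are wrong. Then all $\ell$ values can be obtained with $\tilde O(\sqrt{(z+1)\ell})$ queries.*

*Proof.* Order the vertices and cut the list after every wrong prediction. This gives at most $z+1$ phrases, of lengths $\ell_1,\ell_2,\dots$. Starting at the beginning of a phrase, search prefixes of lengths $1,2,4,\dots$ for the first wrong prediction, and query that vertex. The $i$th phrase costs $\tilde O(\sqrt{\ell_i})$, and $\sum_i\sqrt{\ell_i}\le\sqrt{(z+1)\ell}$ by Cauchy–Schwarz. ∎

**Lemma 2.** *Given sets $R_s\subseteq E_s$ for $s\in U$, of total size $Z$, we can find an $s$ for which $R_s$ has no bad edge, or report that none exists, with $\tilde O(\sqrt Z)$ queries.*

*Proof.* If some $R_s$ is empty, return that shift. Otherwise group the shifts by $b=\lfloor\log_2|R_s|\rfloor$. Group $b$ has at most $Z/2^b$ members, each of which can be tested with $\tilde O(2^{b/2})$ queries. Search each of the $O(\log N)$ groups. ∎

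Let $\Lambda=100\ln N$. We assume that $N$ exceeds a suitable constant, since otherwise we can read the window. A *$\rho$-sample* contains each vertex independently with probability $\rho$. The edges of a matching are disjoint, so we have the following fact.

> **(S)** A fixed matching with more than $\Lambda/\rho^2$ edges has an edge inside a $\rho$-sample, except with probability $e^{-\Lambda}$.

We analyze executions in which the quantum subroutines do not err, which holds with high probability. Such executions always return a correct answer and never make more than $\tilde O(N)$ queries. The sampling events used below fail with total probability at most $N^{-5}$, so we ignore their failure when computing expected costs. Stopping at ten times our bound on the expected cost then gives a worst-case bound with success probability at least $2/3$.

### 3.1 Known Wildcard Positions

Consider an equality graph, and let $\Delta=\lceil\sqrt N\rceil$. The *core* $K(U)$ is the largest vertex set that induces minimum degree at least $\Delta$ in $\Gamma(U)$. It is what remains after repeatedly deleting vertices of degree less than $\Delta$. Hence at most $N\Delta$ edges of $\Gamma(U)$ are not inside the core, and the core shrinks when $U$ does.

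We learn samples of the core of doubling density, each predicted from the previous one. Let $\tau$ be the largest integer with $2^{-\tau}\Delta\ge\Lambda$. For $0\le t\le\tau$, put $\rho_t=2^{t-\tau}$ and draw an independent $\rho_t$-sample $L_t$. Stage $t$ proceeds as follows.

1. Let $U_t$ be the set of shifts for which none of the stages $0,\dots,t-2$ reported a bad edge. Let $K_t=K(U_t)$.
2. Learn the values on $L_t\cap K_t$. If $t\le1$, query them directly. Otherwise, call the neighbors of $v$ in $\Gamma(U_t)$ that lie in $L_{t-1}\cap K_t$ its *voters*. Predict for $v$ a most frequent value among its voters, or any value if it has none, and apply Lemma 1.
3. Report all bad edges inside $L_t\cap K_t$.

The values of the voters are known because $K_t\subseteq K_{t-1}$. The delay of two stages in Step 1 makes $U_t$ and $K_t$ independent of $L_{t-1}$ and $L_t$.

**Lemma 3.** *Every stage makes $\tilde O(N^{3/4})$ queries in expectation.*

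*Proof.* Stages $0$ and $1$ read $O(N\Lambda/\Delta)$ vertices in expectation. Let $t\ge2$.

Apply (S) to the bad edges of a shift inside $K_{t-2}$ and to the independent sample $L_{t-2}$. It shows that every shift in $U_t$ has at most $\Lambda/\rho_{t-2}^2$ bad edges inside $K_{t-2}$, and hence inside $K_t$.

Now fix $L_0,\dots,L_{t-2}$. Let $X$ count the pairs $(v,v')\in L_t\times L_{t-1}$ that form a bad edge of $\Gamma(U_t)$ inside $K_t$. Then
$$
\mathbb E X\le 2\rho_t\rho_{t-1}\cdot N\Lambda/\rho_{t-2}^2=16N\Lambda .
$$

Since $\rho_{t-1}\Delta\ge\Lambda$, a Chernoff bound shows that every vertex of $K_t$ has at least $\rho_{t-1}\Delta/2$ voters. A mispredicted vertex disagrees with at least half of its voters, so it contributes at least $\rho_{t-1}\Delta/4$ to $X$. The number $z$ of mispredictions therefore satisfies $\mathbb Ez=O(N\Lambda/(\rho_t\Delta))$.

Finally, $\mathbb E|L_t|\le\rho_tN$. By Lemma 1 and Cauchy–Schwarz, the expected cost is
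$$
\tilde O\Big(\sqrt{\mathbb E[z+1]\cdot\mathbb E|L_t|}\Big)=\tilde O\Big(\sqrt{N^2/\Delta+N}\Big)=\tilde O(N^{3/4}).\qquad ∎
$$

The last sample contains every vertex, so all values on $K_\tau$ are known after stage $\tau$. Discard every shift with a reported bad edge. The remaining shifts have no bad edge inside $K_\tau$, and they have at most $N\Delta$ other edges in total. Lemma 2 finishes with $\tilde O(N^{3/4})$ queries. Searching over the windows gives our first theorem.

**Theorem 1.** *If the masks of $P$ and $T$ are known, pattern matching with wildcards can be solved with $\tilde O(\sqrt n\,m^{1/4})$ quantum queries.*

### 3.2 Main Algorithm: Unknown Wildcard Positions

#### 3.2.1 High-Level Overview

In a conflict graph, a vertex of value $0$ says nothing about its neighbors, so voting no longer works. A vertex of value $1$, which we call a *one*, does make a prediction: if bad edges are rare, almost all its neighbors are $0$.

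We first use a sample to discard the shifts that have many bad edges. We then repeatedly choose a random one of high degree and learn its neighborhood using the all-zero prediction. These neighborhoods are large and disjoint, so few rounds are needed. Only $z=\tilde O(N^{2/3})$ predictions fail in these rounds, for a cost of $\tilde O(\sqrt{zN})=\tilde O(N^{5/6})$.

#### 3.2.2 The Algorithm

Let $\Delta=\lceil N^{2/3}\rceil$. We maintain a set $U$ of shifts, a set $K$ of vertices, and a set $R$ of edges. Initially $U$ and $K$ contain everything and $R$ is empty. The invariant is that $U$ contains every occurrence, and that every bad edge of $\Gamma(U)$ is inside $K$ or belongs to $R$. Two operations preserve it.

- **Peel.** While some $v\in K$ has fewer than $\Delta$ neighbors in $K$ in the graph $\Gamma(U)$, add these edges to $R$ and remove $v$ from $K$.
- **Close $X$,** for $X\subseteq K$. Learn the values on $X$ by Lemma 1 with the all-zero prediction. Add to $R$ all edges incident to the ones in $X$, and remove $X$ from $K$.

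The algorithm runs in phases. At the start of a phase, $K$ contains at most $h$ ones, and initially $h=N$. While $h>N^{2/3}$, execute the following phase.

1. Take a $\rho$-sample $L$ of $K$ with $\rho=N^{1/3}/\sqrt h$. Learn its values by Lemma 1 with the all-zero prediction. Remove from $U$ every shift with a bad edge inside $L$. The vertices of $L$ stay in $K$.
2. Peel, and estimate the number of ones in $K$ to within $10\%$. If the estimate is below $0.4h$, halve $h$ and end the phase.
3. Otherwise choose a uniformly random one $v\in K$. Close the set of its neighbors in $K$ in the graph $\Gamma(U)$, and return to Step 2.

A phase ends with fewer than $h/2$ ones in $K$, as the next phase requires. Once $h\le N^{2/3}$, close all of $K$. By the invariant, a shift of $U$ is now an occurrence exactly when none of its edges in $R$ is bad. Apply Lemma 2.

#### 3.2.3 Query Complexity

**Lemma 4.** *Step 3 is executed at most $N^{1/3}$ times. The expected total number of ones in all closed sets is $O(\Lambda N^{2/3})$.*

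*Proof.* Step 3 follows a peel, so it removes at least $\Delta$ vertices from $K$. This proves the first claim.

By (S), after Step 1 every shift of $U$ has at most $\Lambda/\rho^2=\Lambda h/N^{2/3}$ bad edges inside $K$. Thus $\Gamma(U)$ has at most $\Lambda hN^{1/3}$ bad edges inside $K$ for the rest of the phase.

Whenever Step 3 runs, $K$ contains more than $h/3$ ones. The number of ones in the closed set equals the number of bad edges at $v$ inside $K$. Conditioned on the past, its expectation is at most
$$
\frac{2\Lambda hN^{1/3}}{h/3}=6\Lambda N^{1/3}.
$$
Sum this over at most $N^{1/3}$ executions, and add the at most $N^{2/3}$ ones of the last closed set. ∎

We now add up the expected costs.

- Step 1 costs $\tilde O(\sqrt{(\rho h+1)\rho N})=\tilde O(N^{5/6})$ in each of $O(\log N)$ phases.
- Counting and choosing $v$ cost $\tilde O(\sqrt N)$ each and occur $O(N^{1/3})$ times.
- The closed sets are disjoint, so their sizes sum to at most $N$. By Lemmas 1 and 4 and Cauchy–Schwarz, closing them costs $\tilde O(\sqrt{N^{2/3}\cdot N})$ in total.
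- Peeling adds at most $N\Delta$ edges to $R$, and every closed one adds at most $N$. Hence $\mathbb E|R|=\tilde O(N^{5/3})$, and the final search costs $\tilde O(N^{5/6})$.

One window therefore costs $\tilde O(m^{5/6})$ queries, and the search over windows completes the proof of the following theorem.

**Theorem 2.** *Pattern matching with any number of wildcards in $P$ and $T$ can be solved with $\tilde O(\sqrt n\,m^{1/3})$ quantum queries.*

## 4 Applications

**Compressible masks.** The algorithm of [15] finds the LZ77 factorization of a length-$n$ string with $z$ factors using $\tilde O(\sqrt{zn})$ queries, without being given $z$. A query to a mask can be answered with $O(1)$ input queries. We can therefore learn both masks first and then use Theorem 1.

**Corollary 1.** *If the concatenation of the two masks has $z$ LZ77 factors, pattern matching with wildcards can be solved with $\tilde O(\sqrt{zn}+\sqrt n\,m^{1/4})$ quantum queries.*

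The hard instance of Section 5 has $z=O(\sqrt m)$. The exponent is thus also optimal on the class of inputs with $z=O(\sqrt m)$.

**Other matching relations.** Consider any compatibility relation on an alphabet of constant size, such as intersection of the symbol sets in degenerate strings. Create a vertex for the statement "$P[i]=c$" and a vertex for "$T[j]$ is incompatible with $c$", and join them in $E_{j-i}$. This is a conflict graph, so the bound of Theorem 2 applies.

**Sumset covering.** Given membership oracles for subsets $A,B$ of a known abelian group of order $N$, we can decide with $\tilde O(N^{5/6})$ queries whether $A+B$ is the whole group. Let $E_s$ join "$a\in A$" to "$s-a\in B$" for every group element $a$. The occurrences of this conflict graph are the elements missing from $A+B$.

## 5 Lower Bounds

### 5.1 The Hard Instance

Let $w$ be a large prime and
$$
W=\{2wi+(i^2\bmod w):0\le i<w\}.
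$$
This is the Sidon set of Erdős and Turán [12]: all differences of distinct elements are distinct. Its minimum is $0$, and $m'=1+\max W$ is at most $2w^2$.

For $0\le s<w^2$, call $M_s=s+W$ a *footprint*. Every footprint has $w$ positions, and every position lies in at most $w$ footprints. We will repeatedly use the following consequence of the Sidon property.

> **(F)** Two distinct footprints share at most one position.

For a binary string $x$ of length $m'+w^2-1<3w^2$, let $f_w(x)=1$ if $x$ is zero on some footprint. This is the matching problem for the pattern with $0$ on $W$ and wildcards elsewhere.

Fix $\delta$ such that $1/\delta\ge4$ is an integer. Asymptotic notation below refers to $w\to\infty$. Set
$$
p=\frac{10\ln w}{w},\qquad D=w^{1-3\delta},\qquad t=\frac2\delta-4,\qquad a_r=w^{1-(r-2)\delta/2}\quad(2\le r\le t).
$$
Note that $a_2=w$ and $a_t=w^{3\delta}$.

Let the bits of $x$ be independent, each equal to $1$ with probability $p$. Then
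$$
\Pr[f_w(x)=1]\le w^2e^{-pw}=w^{-8}.
$$
We will show that an algorithm with few queries does not notice when a random footprint is overwritten by zeros. Informally, the algorithm records a set of ones. That set is small and incompressible, so it meets few footprints in many points.

### 5.2 Incompressible Sets

A footprint is *$r$-rich* for a set $S$ of positions if it contains at least $r$ of them. Let $R_r(S)$ be the number of $r$-rich footprints. For a set $F$, let $J(F,r)$ be the set of positions that lie in at least $a_rw^{-\delta}$ footprints that are $r$-rich for $F$.

A set $S$ of size $u$ is *compressible* if $w^\delta\le u\le D$ and there are $F\subseteq S$ and $2\le r<t$ such that
$$
|F|\le\delta u/6,\qquad S\subseteq J(F,r),\qquad |J(F,r)|\le2uw^{1-\delta}.
$$
In words, a small part of $S$ confines the rest to a short list. A set is *good* if it has at most $D$ elements and no compressible subset.

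**Lemma 5.** *$\sum_{S\text{ compressible}}(4p)^{|S|}\le2^{-\Omega(w^\delta)}$.*

*Proof.* Fix $u$. There are at most $(3w^2)^{\delta u/6}\le w^{\delta u/2}$ choices of $F$ and at most $t$ choices of $r$. Given these, there are at most $(2ew^{1-\delta})^u$ choices of $S$. The sets of size $u$ thus contribute at most
$$
t\,\big(80e\,w^{-\delta/2}\ln w\big)^u\le t\,2^{-u}.
$$
Sum over $u\ge w^\delta$. ∎

**Lemma 6.** *If $S$ is good, then $R_t(S)\le w$.*

*Proof.* We prove by induction on $r\le t$ that $R_r(S')\le a_r|S'|$ for all $S'\subseteq S$. The lemma follows because $a_tD=w$. For $r=2$, property (F) gives $R_2(S')\le|S'|^2\le w|S'|$.

Suppose the claim holds for some $r<t$ and fails for $r+1$. Let $S_0\subseteq S$ be an inclusion-minimal counterexample, of size $u$. Every $j\in S_0$ lies in more than $a_{r+1}$ footprints that are $(r+1)$-rich for $S_0$, since otherwise $S_0\setminus\{j\}$ would also be a counterexample. By (F), these footprints are disjoint apart from $j$. In particular, $u>a_{r+1}\ge w^\delta$.

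Form $F$ by keeping each point of $S_0$ independently with probability $\theta=\delta/12$. For a fixed $j$, each of the footprints above has at least $r$ points of $F\setminus\{j\}$ with probability at least $\theta^r$, and these events are independent. Their expected number is at least
$$
\theta^ra_{r+1}\ge2a_rw^{-\delta}\ge 2w^{2\delta}.
$$
By Chernoff and union bounds, $S_0\subseteq J(F,r)$ with probability $1-o(1)$. By Markov's inequality, $|F|\le\delta u/6$ with probability at least $1/2$. Fix an $F$ with both properties.

Let $\nu_j$ be the number of footprints that are $r$-rich for $F$ and contain position $j$. The induction hypothesis gives $R_r(F)\le a_ru$, and (F) gives $\sum_j\nu_j^2\le R_r(F)\,w+R_r(F)^2$. Therefore
$$
|J(F,r)|\le\frac{a_ruw+a_r^2u^2}{a_r^2w^{-2\delta}}
=\frac{uw^{1+2\delta}}{a_r}+u^2w^{2\delta}\le2uw^{1-\delta},
$$
where we used $a_r\ge w^{3\delta}$ and $u\le D$. So $S_0$ is compressible, a contradiction. ∎

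### 5.3 What an Algorithm Can Record

Write a query in its standard phase form
$$
O_x=\Pi_0+\sum_j(-1)^{x_j}\Pi_j,
$$
where the $\Pi$'s are orthogonal projections that sum to the identity. (The index $0$ in $\Pi_0$ stands for "no query".) Let $\psi_i(x)$ be the state of the algorithm after $i$ queries.

We regard $\psi_i$ as a vector-valued function of $x$, with norm $\|g\|^2=\mathbb E_x\|g(x)\|^2$. On such functions, a query is the unitary operator $(\mathsf Og)(x)=O_xg(x)$. Put
$$
\chi_j=\frac{x_j-p}{\sqrt{p(1-p)}},\qquad\chi_S=\prod_{j\in S}\chi_j .
$$
The $\chi_S$ form an orthonormal basis, so $g=\sum_S\chi_S\,\hat g(S)$ and $\|g\|^2=\sum_S\|\hat g(S)\|^2$. A direct calculation gives
$$
(-1)^{x_j}\chi_S=\pm(1-2p)\,\chi_S-2\sqrt{p(1-p)}\;\chi_{S\triangle\{j\}}.\tag{1}
$$
Split $g=g^{\rm good}+g^{\rm bad}$ according to whether $S$ is good.

**Lemma 7.** *If $i\le w^{3/2-4\delta}$, then $\|\psi_i^{\rm bad}\|\le2^{-\Omega(w^\delta)}$.*

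*Proof.* Let $\beta_{i,d}$ be the norm of the part of $\psi_i$ on sets of size at least $d$. By (1) and the orthogonality of the $\Pi_j$,
$$
\beta_{i+1,d}\le\beta_{i,d}+2\sqrt p\,\beta_{i,d-1}.
$$
Since $\psi_0$ is constant, $\beta_{i,d}\le\binom id(2\sqrt p)^d\le(2ei\sqrt p/d)^d$. For $d=\lfloor D\rfloor+1$, this is at most $2^{-D}$.

Next fix a set $S_0$, and average only over the bits in $S_0$. The states are unit vectors, so for every value of the other bits,
$$
\big\|\mathbb E_{x_{S_0}}[\chi_{S_0}\psi_i]\big\|\le\mathbb E|\chi_{S_0}|\le(2\sqrt p)^{|S_0|}.
$$
The left side is the norm of $\sum_{S\supseteq S_0}\chi_{S\setminus S_0}\hat\psi_i(S)$ at those other bits. Squaring and averaging yields
$$
\sum_{S\supseteq S_0}\|\hat\psi_i(S)\|^2\le(4p)^{|S_0|}.
$$
Sum this over all compressible $S_0$ and apply Lemma 5. ∎

### 5.4 Stable Weights

We want a number $y_s(S)\in[0,1]$ that measures how thoroughly $S$ has examined $M_s$. Richness itself is unsuitable, because a single new point can make many footprints rich at once. We therefore discount points that serve too many footprints.

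Let $\lambda=2+\lceil20\ln w\rceil$. Define
$$
\sigma(v)=\min\{1,\max\{0,v-t\}\},\qquad\varphi(v)=\int_0^v\sigma .
$$
For every set $S$, fix weights $c_j\in[0,1]$, with $c_j=0$ outside $S$, that maximize
$$
\lambda\sum_jc_j-\sum_s\varphi\big(c(M_s)\big),\qquad\text{where }c(M_s)=\sum_{j\in M_s}c_j .
$$
Put $y_s(S)=\sigma(c(M_s))$, so that $y_s(\emptyset)=0$. The *load* of position $j$ is $\ell_j=\sum_{s:j\in M_s}y_s(S)$. The partial derivative of the objective in $c_j$ is $\lambda-\ell_j$. Hence, for $j\in S$,
$$
c_j>0\ \Rightarrow\ \ell_j\le\lambda,\qquad\qquad c_j<1\ \Rightarrow\ \ell_j\ge\lambda.\tag{2}
$$

**Lemma 8.** *For all $S$ and $j$, we have $\sum_s\big(y_s(S)-y_s(S\triangle\{j\})\big)^2\le\lambda$.*

*Proof.* Assume $j\notin S$, and use primes for the quantities belonging to $S\cup\{j\}$. Since $\sigma$ is nondecreasing and $1$-Lipschitz,
$$
\sum_s(y'_s-y_s)^2\le\sum_s(y'_s-y_s)\big(c'(M_s)-c(M_s)\big)=\sum_i(c'_i-c_i)(\ell'_i-\ell_i).
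$$
Let $i\in S$. If $c_i'>c_i$, then (2) gives $\ell_i'\le\lambda\le\ell_i$, and the case $c_i'<c_i$ is symmetric. So the term of $i$ is at most $0$. The only other possibly nonzero term is $c'_j(\ell'_j-\ell_j)\le c'_j\ell'_j\le\lambda$. ∎

For a set $A$ disjoint from $M_s$, let $H_s(A)$ be the set of positions of $M_s$ that lie in at least $\lambda-2$ other footprints that are $t$-rich for $A$. Call a set $S$ *$s$-light* if
$$
R_t(S\setminus M_s)\le2w\qquad\text{and}\qquad\big|(S\cap M_s)\setminus H_s(S\setminus M_s)\big|\le t+1 .
$$

**Lemma 9.** *Let $S$ be good, and let $S'$ be either $S$ or $S\triangle\{j\}$. If $y_s(S)<1$ or $y_s(S')<1$, then $S'$ is $s$-light.*

*Proof.* A position lies in at most $w$ footprints, so Lemma 6 gives $R_t(S')\le2w$.

Choose $X\in\{S,S'\}$ with $y_s(X)<1$, and consider the weights of $X$. Since $c(M_s)<t+1$, at most $t$ points of $X\cap M_s$ have weight $1$.

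Let $i$ be any other point of $X\cap M_s$. By (2), it lies in at least $\lambda-1$ footprints $M_{s'}$ with $s'\ne s$ and $y_{s'}(X)>0$. Each of them contains at least $t+1$ points of $X$. By (F), each is therefore $t$-rich for $X\setminus M_s$. The sets $X\setminus M_s$ and $S'\setminus M_s$ differ in at most one position, and by (F) this affects at most one of these footprints. Hence $i\in H_s(S'\setminus M_s)$.

Finally, $S'$ has at most one point that is not in $X$. ∎

Let $\mathsf Z_s$ be the operator that evaluates a function at $x$ with the bits of $M_s$ set to zero. For every $g$,
$$
\|\mathsf Z_sg\|^2\le(1-p)^{-w}\|g\|^2\le w^{12}\|g\|^2.\tag{3}
$$
On light sets, the loss is far smaller.

**Lemma 10.** *There is a $\kappa=O(\log^{t+1}w)$ such that $\|\mathsf Z_sg\|^2\le\kappa\|g\|^2$ whenever $\hat g$ is supported on $s$-light sets.*

*Proof.* Let $\eta=p/(1-p)$. Since $\chi_j=-\sqrt\eta$ at $x_j=0$,
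$$
\|\mathsf Z_sg\|^2=\sum_{A:\,A\cap M_s=\emptyset}\Big\|\sum_{B\subseteq M_s}(-\sqrt\eta)^{|B|}\,\hat g(A\cup B)\Big\|^2 .
$$
Only sets $A$ with $R_t(A)\le2w$ contribute. Every other footprint meets $M_s$ at most once, so for these sets $|H_s(A)|\le2w/(\lambda-2)\le1/p$.

A contributing set $B$ has at most $t+1$ points outside $H_s(A)$. Summing over these $B$ gives
$$
\sum_B\eta^{|B|}\le(1+\eta)^{1/p}(1+\eta w)^{t+1}\le e^2(1+\eta w)^{t+1}=:\kappa .
$$
Apply Cauchy–Schwarz for each $A$. ∎

### 5.5 The Hybrid Argument

**Lemma 11.** *$Q(f_w)=\Omega(w^{3/2-4\delta}/\log w)$.*

*Proof.* Error can be reduced to $w^{-8}$ with $O(\log w)$ repetitions. It therefore suffices to rule out an algorithm with error at most $w^{-8}$ and $q\le w^{3/2-4\delta}$ queries.

Let $\mathsf A_s$ be the operator that multiplies $\hat g(S)$ by $1-y_s(S)$. Define
$$
e_{s,i}=\mathsf Z_s\psi_i-\mathsf Z_s\mathsf A_s\psi_i,\qquad
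\mathcal E_i=\Big(\frac1{w^2}\sum_s\|e_{s,i}\|^2\Big)^{1/2}.
$$
Since $\psi_0$ is constant and $y_s(\emptyset)=0$, we have $\mathcal E_0=0$.

*One query.* Input-independent unitaries commute with $\mathsf Z_s$ and $\mathsf A_s$. Also $\mathsf Z_s\mathsf O=\mathsf O_s\mathsf Z_s$, where $\mathsf O_s$ is the unitary query to the overwritten input. Writing $\mathsf C_s=\mathsf A_s\mathsf O-\mathsf O\mathsf A_s$, we obtain
$$
\|e_{s,i+1}\|=\|\mathsf O_se_{s,i}-\mathsf Z_s\mathsf C_s\psi_i\|\le\|e_{s,i}\|+\|\mathsf Z_s\mathsf C_s\psi_i\|.\tag{4}
$$
By (1), for every $g$,
$$
\mathsf C_sg=-2\sqrt{p(1-p)}\sum_{j,S}\big(y_s(S)-y_s(S\triangle\{j\})\big)\,\chi_{S\triangle\{j\}}\,\Pi_j\hat g(S).
$$
The summands are mutually orthogonal, so Lemma 8 gives $\sum_s\|\mathsf C_sg\|^2\le4p\lambda\|g\|^2$.

Take $g=\psi_i^{\rm good}$. In a nonzero summand, $y_s(S)$ and $y_s(S\triangle\{j\})$ differ, so one of them is less than $1$. By Lemma 9, $\mathsf C_sg$ is supported on $s$-light sets, and Lemma 10 applies. For the bad part, use (3) and $\|\mathsf C_s\|\le2$. Together with (4) and Lemma 7, this gives
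$$
\mathcal E_{i+1}-\mathcal E_i\le\sqrt{\frac{4p\lambda\kappa}{w^2}}+2w^6\|\psi_i^{\rm bad}\|\le w^{-3/2+o(1)}.
$$
Consequently $\mathcal E_q=o(1)$.

*The final measurement.* Let $\Pi_{\rm acc}$ be the accepting projection. Every overwritten input has an occurrence, so $\|\Pi_{\rm acc}\mathsf Z_s\psi_q\|=1-o(1)$ for every $s$.

On the other hand, $g=\Pi_{\rm acc}\psi_q$ satisfies $\|g\|^2\le2w^{-8}$, because a random input rarely has an occurrence. By Lemma 9 with $S'=S$, the function $\mathsf A_sg^{\rm good}$ is supported on $s$-light sets. Hence
$$
\|\Pi_{\rm acc}\mathsf Z_s\mathsf A_s\psi_q\|=\|\mathsf Z_s\mathsf A_sg\|\le\sqrt\kappa\,\|g\|+w^6\|\psi_q^{\rm bad}\|=o(1).
$$
It follows that $\|e_{s,q}\|\ge1-o(1)$ for every $s$, which contradicts $\mathcal E_q=o(1)$. ∎

### 5.6 Longer Texts

Let $m$ be large and $n\ge2m$. Choose a prime $w=\Theta(\sqrt m)$ with $5w^2\le m$. Let $P$ have length $m$, with $0$ on $W$ and wildcards elsewhere.

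Start the text with $b=\lfloor(n-m)/(5w^2)\rfloor=\Theta(n/m)$ independent inputs to $f_w$, each followed by $m'$ ones. These fit within the first $n-m$ positions. Fill the rest of the text with ones.

An occurrence at shift $s$ requires zeros at positions $s$ and $s+m'-1$. The separators force both positions into the same block. So $P$ occurs exactly when $f_w=1$ on some block, and deciding this requires $\Omega(\sqrt b\,Q(f_w))$ queries. Lemma 11 with $2\delta<\varepsilon$ now proves the final theorem.

**Theorem 3.** *For every $\varepsilon>0$ and every sufficiently large $m$, there is a pattern $P\in\{0,?\}^m$ with $O(\sqrt m)$ non-wildcard symbols such that, for all $n\ge2m$, deciding whether $P$ occurs in a text $T\in\{0,1\}^n$ requires $\Omega(\sqrt n\,m^{1/4-\varepsilon})$ quantum queries.*

## 6 Open Problems

Wildcards make quantum pattern matching polynomially harder, but they never force the algorithm to read the whole input. Three questions remain. When the masks are unknown and incompressible, is the exponent for $n=2m$ equal to $3/4$, to $5/6$, or to something in between? Our algorithms use only the fact that shifts are disjoint matchings, so an improvement may come from their additive structure. Can the problem be solved in truly sublinear time for every number of wildcards? Finally, can the loss of $m^\varepsilon$ in Theorem 3 be reduced to a polylogarithmic factor?

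## References

[1] G. Bathie, P. Charalampopoulos, and T. Starikovskaya. Pattern matching with mismatches and wildcards. arXiv:2402.07732, 2024.

[2] A. Belovs and A. Rosmanis. On the power of non-adaptive learning graphs. *Computational Complexity* 23, 2014.

[3] A. Belovs and R. Špalek. Adversary lower bound for the $k$-sum problem. ITCS 2013.

[4] M. Boyer, G. Brassard, P. Høyer, and A. Tapp. Tight bounds on quantum searching. *Fortschritte der Physik* 46, 1998.

[5] G. Brassard, P. Høyer, M. Mosca, and A. Tapp. Quantum amplitude amplification and estimation. *Contemporary Mathematics* 305, 2002.

[9] A. M. Childs, S. Kimmel, and R. Kothari. The quantum query complexity of read-many formulas. ESA 2012.

[10] R. Cole and R. Hariharan. Verifying candidate matches in sparse and wildcard matching. STOC 2002.

[11] C. Dürr and P. Høyer. A quantum algorithm for finding the minimum. arXiv:quant-ph/9607014, 1996.

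[12] P. Erdős and P. Turán. On a problem of Sidon in additive number theory, and on some related problems. *J. London Math. Soc.* 16, 1941.

[13] M. J. Fischer and M. S. Paterson. String-matching and other products. *SIAM–AMS Proceedings* 7, 1974.

[14] D. Gibney, C. Jin, T. Kociumaka, and S. V. Thankachan. Near-optimal quantum algorithms for bounded edit distance and Lempel–Ziv factorization. SODA 2024.

[15] D. Gibney and S. V. Thankachan. Compressibility-aware quantum algorithms on strings. arXiv:2302.07235, 2023.

[16] A. S. Gilani, F. Le Gall, and X. Zhou. Improved quantum query bounds for Boolean matrix product verification. arXiv:2609.40180, 2026.

[17] Y. Hamoudi and F. Magniez. Quantum time–space tradeoff for finding multiple collision pairs. *ACM Trans. Comput. Theory* 15, 2023.

[18] P. Høyer, T. Lee, and R. Špalek. Negative weights make adversaries stronger. STOC 2007.

[19] P. Høyer, M. Mosca, and R. de Wolf. Quantum search on bounded-error inputs. ICALP 2003.

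[20] D. J. Kleitman and K. J. Winston. On the number of graphs without 4-cycles. *Discrete Mathematics* 41, 1982.

[21] R. Kothari. An optimal quantum algorithm for the oracle identification problem. STACS 2014.

[22] C. Y.-Y. Lin and H.-H. Lin. Upper bounds on quantum query complexity inspired by the Elitzur–Vaidman bomb tester. arXiv:1410.0932, 2014.

[23] N. Littlestone. Learning quickly when irrelevant attributes abound: a new linear-threshold algorithm. *Machine Learning* 2, 1988.

[24] C. Lomont. Robust string matching in $O(\sqrt N+M)$ quantum queries. arXiv:quant-ph/0311043, 2003.

[25] H. Ramesh and V. Vinay. String matching in $\tilde O(\sqrt n+\sqrt m)$ quantum time. *J. Discrete Algorithms* 1, 2003. Preprint arXiv:quant-ph/0011049, 2000.

[26] B. W. Reichardt. Reflections for quantum query algorithms. SODA 2011.

[27] M. Seddighin and S. Seddighin. Quantum pattern matching with wildcards. arXiv:2507.13885, 2025.

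[28] M. Zhandry. How to record quantum queries, and applications to quantum indifferentiability. CRYPTO 2019.
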